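# A short proof of the Albiac–Ansorena–Wald theorem on Lipschitz curves in quasi-Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albiac, Ansorena and Wald proved that every Lipschitz curve in a quasi-Banach space $X$ has a point of differentiability if and only if $X$ is isomorphic to a Banach space with the Radon–Nikodým property. We give a short proof. Instead of summing curves at separated scales, we prescribe the slopes of one curve on the dyadic intervals. The same construction gives their quantitative characterization of local convexity.

## 1. Introduction

Let $X$ be a quasi-Banach space. Complex spaces are regarded as real ones. A curve $F\colon\mathbb R\to X$ is *Lipschitz* if $\|F(t)-F(s)\|\le L|t-s|$ for some $L$ and all $s,t$. Derivatives are taken in the quasi-norm topology. We write RNP for the Radon–Nikodým property.

The main theorem of Albiac, Ansorena and Wald [1] confirms a conjecture of Kalton and answers a question raised in [2].

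**Theorem 1** ([1]). *The following are equivalent.*

1. *Every Lipschitz curve $F\colon\mathbb R\to X$ is differentiable almost everywhere.*
2. *Every Lipschitz curve $F\colon\mathbb R\to X$ is differentiable at some point.*
3. *$X$ is locally convex and has the RNP.*

For Banach spaces this is classical [4, Theorem 5.21]. The difficulty is to find a nowhere differentiable Lipschitz curve in every space that is not locally convex.

In [1], Theorem 1 is deduced from a quantitative result. Put

$$\omega_F(s,r)=\sup_{|t-s|\le r}\frac{\|F(t)-F(s)\|}{r}.$$

Let $\operatorname{lip}(F;s)$ and $\operatorname{Lip}(F;s)$ be the lower and upper limits of $\omega_F(s,r)$ as $r\to0^+$.

**Theorem 2** ([1]). *The following are equivalent.*

1. *$X$ is locally convex.*
2. *There is $\delta\in(0,1]$ such that every Lipschitz curve $F$ satisfies $\delta\operatorname{Lip}(F;s)\le\operatorname{lip}(F;s)$ at some $s$.*
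3. *There is $\delta\in(0,1]$ such that every Lipschitz curve $F$ satisfies, at some $s$,*
$$\delta\limsup_{t\to s}\frac{\|F(t)-F(s)\|}{|t-s|}\le\liminf_{t\to s}\frac{\|F(t)-F(s)\|}{|t-s|}.$$
4. *Condition 3 holds with "almost every $s$" in place of "some $s$".*

### The previous proof

The only earlier proof I know is the one in [1, Section 3]. It has four steps.

- Build a polygonal curve with small speed and a long chord, and restrict it to a chord of maximal slope.
- Reflect, periodize and rescale it to get a block that oscillates near every point.
- Sum a series of such blocks along two interlaced, recursively chosen sequences of scales.
- Estimate the head and tail of the series. Combine these estimates three times: at the small-oscillation scales, at the large-oscillation scales, and for the Lipschitz bound.

### What is new

The theorems belong to [1]; the contribution here is a simpler proof of both. We choose the slopes of the curve over dyadic intervals directly. This has three advantages.

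- **There are no tails in the nondifferentiability argument.** A slope, once chosen, never changes.
- **There is no separation of scales.** The building blocks are finite arrays of vectors, chosen independently of one another, and their sizes play no role in Theorem 1.
- **The Lipschitz bound is automatic.** Any bounded, consistent choice of dyadic slopes comes from a Lipschitz curve.

Section 2 contains the whole construction. Section 3 finishes Theorem 1, and Section 4 proves Theorem 2. No result of [1] is used.

### Credit

The idea of alternating large and small slopes comes from [1]. Our choice of a largest node in Lemma 4 is a finite counterpart of the extremal chord in [1, Lemma 3.1].

Our trees are dyadic martingales, whose connection with Lipschitz curves is classical in Banach spaces [4, 6]. See [2] for martingales in the nonlocally convex setting. Lemma 3 is the standard dyadic chaining argument, and I claim no novelty for it; compare the Schauder basis of the Lipschitz free $p$-space over $[0,1]$ in [3]. Section 3 follows the classical dentability arguments of Davis–Phelps [5] and Huff [7].

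### Convention

By the Aoki–Rolewicz theorem [8], $X$ has an equivalent quasi-norm such that

$$\|x+y\|^p\le\|x\|^p+\|y\|^p\qquad(x,y\in X)$$

for some $0<p\le1$. All the conditions in Theorems 1 and 2 are invariant under equivalent renorming, so we assume this inequality throughout. In particular, the quasi-norm is continuous. This is the only result quoted in Section 2.

## 2. The construction

A *dyadic interval of level* $n\in\mathbb Z$ is an interval $[k2^{-n},(k+1)2^{-n})$ with $k\in\mathbb Z$. Let $I_n(s)$ be the one that contains $s$.

A *tree* is a family of vectors $x_I\in X$, called *nodes* and indexed by the dyadic intervals, such that

$$x_I=\tfrac12(x_{I'}+x_{I''})\qquad\text{whenever $I',I''$ are the two halves of $I$.}$$

A *finite tree of height $h$* is defined in the same way, using only the dyadic subintervals of $[0,1)$ of levels $0,\dots,h$. Its *root* is the node of level $0$, and its *leaves* are the $2^h$ nodes of level $h$. To *plant* it on a dyadic interval $J$ is to transfer its nodes to the corresponding subintervals of $J$.

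**Lemma 3.** *For every bounded tree there is a Lipschitz curve $F\colon\mathbb R\to X$ such that*

$$F(b)-F(a)=(b-a)\,x_{[a,b)}\quad\text{for every dyadic interval }[a,b).\tag{1}$$

*If $F$ is differentiable at $s$, then $x_{I_n(s)}\to F'(s)$ as $n\to\infty$.*

*Proof.* Set $F(0)=0$. Formula (1) at level $n$ defines $F$ on $2^{-n}\mathbb Z$. The averaging rule makes these definitions consistent, so $F$ is defined on the dyadic rationals.

Let $s<t$ be dyadic rationals, and partition $[s,t)$ into its maximal dyadic subintervals. At most two of them have any given level $k$. Indeed, the level-$k$ intervals inside $[s,t)$ form a row, and any member other than the first and last has its parent inside $[s,t)$.

Let $M_k$ be the supremum of $\|x_I\|$ over level $k$, and put $C=2/(1-2^{-p})$. Summing (1) over the partition gives

$$\|F(t)-F(s)\|^p\le 2\sum_{k:\;2^{-k}\le t-s}2^{-kp}M_k^p\le C\,(t-s)^p\sup_kM_k^p.\tag{2}$$

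By completeness, $F$ extends to a Lipschitz curve on $\mathbb R$. Approximating $[s,t]$ from inside shows that (2) holds for all real $s<t$.

Finally, suppose that $F'(s)$ exists, and write $I_n(s)=[a,b)$. Since $a\le s<b$, we have $F(b)-F(a)=(b-a)F'(s)+o(b-a)$ as $n\to\infty$. Now use (1). ∎

**Lemma 4.** *Suppose that $X$ is not locally convex, and let $\varepsilon>0$. There is a finite tree whose root has norm $1$, whose nodes all have norm at most $1$, and whose leaves have norm at most $\varepsilon$.*

*Proof.* The convex hull of the unit ball $B$ is unbounded, since otherwise its Minkowski functional would be an equivalent norm. So some convex combination of points of $B$ has norm greater than $1/\varepsilon$. By continuity we may take its coefficients to be dyadic rationals. It is then the average of $2^h$ points of $B$, with repetitions allowed.

Form the finite tree with these points as leaves, and choose a node $v$ of largest norm. Keep only $v$ and its descendants, and divide them by $\|v\|>1/\varepsilon$. ∎

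**Proposition 5.** *If $X$ is not locally convex, there is a nowhere differentiable Lipschitz curve $F\colon\mathbb R\to X$.*

*Proof.* Fix $0<\eta<1/2$. For each $j\ge1$, take a finite tree $T_j$ from Lemma 4 whose leaves $y$ satisfy $\|y\|^p\le2^{-j}\eta$.

Put $x_I=0$ on all levels up to $n_0=0$. Suppose that the nodes are defined up to level $n_{j-1}$. For each interval $I$ of that level,

$$\text{plant }x_I+T_j\text{ on the left half of }I,\quad\text{and }x_I-T_j\text{ on the right half.}$$

Here $x_I\pm T_j$ is obtained by replacing each node $y$ of $T_j$ with $x_I\pm y$. The two new roots average to $x_I$, so the averaging rule is preserved. The nodes are now defined up to level $n_j=n_{j-1}+1+\operatorname{height}(T_j)$.

A node of level $n_j$ has the form $\pm y_1\pm\dots\pm y_j$, where $y_i$ is a leaf of $T_i$. A node of level $n$, with $n_j<n\le n_{j+1}$, is such a sum plus or minus a node of $T_{j+1}$. That node is the root of $T_{j+1}$ when $n=n_j+1$. Hence, for all $j\ge0$,

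$$\begin{aligned}
\|x_I\|^p&\le\eta &&\text{on level }n_j,\\
\|x_I\|^p&\ge1-\eta &&\text{on level }n_j+1,\\
\|x_I\|^p&\le1+\eta &&\text{on every level.}
\end{aligned}\tag{3}$$

So the tree is bounded, and $(x_{I_n(s)})_{n\ge0}$ diverges for every $s$. By Lemma 3, its curve is Lipschitz and nowhere differentiable. ∎

**Remark.** This curve has no one-sided derivative anywhere. If it had a right derivative $v$ at $s$, the nodes indexed by the right neighbours of $I_n(s)$ would converge to $v$, because these intervals lie in $[s,s+2^{1-n}]$. This contradicts (3). The left side is symmetric.

## 3. Proof of Theorem 1

The implication 1⇒2 is trivial. By Proposition 5, condition 2 forces local convexity. What remains is the classical Banach space case, which [1] quotes from [4, Theorem 5.21]. We could stop here, but Lemma 3 also derives that case quickly from two textbook facts about a Banach space $X$ (see [4, Chapter 5] or [6]).

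- **(a)** If $X$ has the RNP, every Lipschitz curve in $X$ is differentiable almost everywhere.
- **(b)** (Rieffel's dentability theorem.) If $X$ fails the RNP, there are a nonempty bounded set $D\subset X$ and $\delta>0$ such that each $d\in D$ lies in the closed convex hull of $\{e\in D:\|e-d\|\ge2\delta\}$.

Fact (a) gives 3⇒1. To finish 2⇒3, let $X$ be a Banach space without the RNP. Take $D$ and $\delta$ from (b), translate so that $0\in D$, and put

$$U=\{d+u: d\in D,\ \|u\|<\delta\}.$$

Let $x=d+u\in U$. Choose $e_1,\dots,e_{2^h}\in D$ with $\|e_i-d\|\ge2\delta$ such that $w=d-2^{-h}\sum_ie_i$ has norm less than $\delta-\|u\|$. The points $e_i+u+w$ lie in $U$, have average $x$, and are at distance greater than $\delta$ from $x$. Thus every $x\in U$ is the root of a finite tree, necessarily of positive height, whose leaves lie in $U$ at distance greater than $\delta$ from $x$.

Start with $x_I=0$ on all levels up to $0$. Plant such a finite tree at each node of level $0$, then at each resulting leaf, and so on. All nodes lie in the convex hull of $U$, which is bounded because $X$ is normed. Each sequence $(x_{I_n(s)})_{n\ge0}$ has a subsequence whose consecutive terms are more than $\delta$ apart. Lemma 3 therefore gives a nowhere differentiable Lipschitz curve, and condition 2 fails. ∎

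## 4. Proof of Theorem 2

**1⇒4.** We may assume that $X$ is normed. For a Lipschitz curve $F$ in any metric space, the limit of $d(F(t),F(s))/|t-s|$ as $t\to s$ exists for almost every $s$ [9, Theorem 2]. This gives condition 4.

**4⇒3** is trivial.

**3⇒2.** Directly from the definitions,

$$\operatorname{Lip}(F;s)\le\limsup_{t\to s}\frac{\|F(t)-F(s)\|}{|t-s|},\qquad
\liminf_{t\to s}\frac{\|F(t)-F(s)\|}{|t-s|}\le\operatorname{lip}(F;s).$$

**2⇒1.** Suppose that $X$ is not locally convex. Run the construction of Proposition 5, but first lengthen each $T_j$ by $j$ levels in which every node equals its parent. The lengthened trees have the same properties, so (3) still holds. In addition,

$$M_k^p\le\eta\qquad\text{for }n_j-j\le k\le n_j.$$

Put $r_j=2^{j-n_j}$. These scales tend to $0$, since $n_j-j>n_{j-1}$. Also $M_k^p\le2$ for all $k$. The first inequality in (2) therefore gives, for every $s$,

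$$\omega_F(s,r_j)^p\le2\sum_{i\ge0}2^{-ip}M_{n_j-j+i}^p\le C\bigl(\eta+2^{1-jp}\bigr).$$

Next put $\rho_j=2^{-n_j-1}$ and write $I_{n_j+1}(s)=[a,b)$. By (1) and (3),

$$1-\eta\le\frac{\|F(b)-F(s)\|^p+\|F(s)-F(a)\|^p}{\rho_j^p}\le2\,\omega_F(s,\rho_j)^p.$$

Letting $j\to\infty$, we obtain

$$\operatorname{lip}(F;s)^p\le C\eta,\qquad\operatorname{Lip}(F;s)^p\ge\frac{1-\eta}{2}>\frac14\qquad\text{for every }s\in\mathbb R.$$

Given $\delta\in(0,1]$, choose $\eta<\delta^p/(4C)$. Then $\operatorname{lip}(F;s)<\delta\operatorname{Lip}(F;s)$ at every point, so condition 2 fails. ∎

As in [1], the two sequences of scales $r_j$ and $\rho_j$ do not depend on the point $s$.
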